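# A Lyapunov function for Fisher–KPP transition fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamel and Rossi proved that transition fronts of the Fisher–KPP equation can only accelerate, and that non-critical fronts converge to traveling waves as $t\to\pm\infty$. We give a short proof by showing that $\sup_x(-u_x/u)$ is a Lyapunov function. The proof uses no classification of entire solutions, no intersection numbers and no stability theorem for traveling waves. It yields all the main theorems of Hamel and Rossi, together with the critical cases that they left as conjectures.

## 1. Introduction

Consider
$$u_t=u_{xx}+f(u),\qquad (t,x)\in\mathbb R^2,\tag{1}$$
where $f\in C^2([0,1])$ is concave, $f(0)=f(1)=0$ and $f>0$ on $(0,1)$. After rescaling $t$ and $x$, we assume $f'(0)=1$. An *entire solution* is a classical solution on $\mathbb R^2$ with $0<u<1$.

Traveling waves $\varphi_c(x-ct)$ with $\varphi_c(-\infty)=1$ and $\varphi_c(+\infty)=0$ exist exactly for $c\ge2$. Each profile is strictly decreasing and unique up to translation [AW, KPP].

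An entire solution is a *transition front* [BH], or simply a *front*, if there is $X:\mathbb R\to\mathbb R$ such that, uniformly in $t$,
$$u(t,X(t)+x)\to1\ \text{ as }x\to-\infty,\qquad u(t,X(t)+x)\to0\ \text{ as }x\to+\infty .$$

### Results

**Theorem 1.** *Every front satisfies $u_x<0$ and has asymptotic speeds*
$$c_\pm=\lim_{t\to\pm\infty}\frac{X(t)}t,\qquad 2\le c_-\le c_+<\infty .$$
*For some bounded function $\xi$,*
$$u(t,X(t)+\xi(t)+\cdot)\to\varphi_{c_\pm}\quad\text{in }C^2(\mathbb R)\text{ as }t\to\pm\infty .$$
*If $c_-=c_+$, then $u$ is a traveling wave. Every pair $2\le c_-\le c_+<\infty$ occurs.*

A front has *global mean speed* $\gamma$ if $(X(t)-X(s))/(t-s)\to\gamma$ as $t-s\to\infty$. In that case $c_\pm=\gamma$, so $\gamma\ge2$ and the front is a traveling wave.

**Theorem 2.** *For every entire solution, the limit $\lambda=-\lim_{x\to+\infty}x^{-1}\ln u(0,x)$ exists in $[0,1]$, and $u$ is a front if and only if $\lambda>0$. In that case*
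$$c_+=\lambda+\frac1\lambda,\qquad c_-=\sup\Big\{c\ge0:\ \lim_{t\to-\infty}\max_{|x|\le c|t|}u(t,x)=0\Big\}.$$

In particular, suppose that
$$\lim_{t\to-\infty}\max_{|x|\le c|t|}u(t,x)=0\quad\text{for some }c>2.\tag{2}$$
Then either $\lambda=0$, or $u$ is a front with $c_+\ge c_->2$. In both cases $\lambda<1$.

Theorem 3, stated in Section 5, applies these results to the superpositions $u_\mu$ of traveling waves constructed by Hamel and Nadirashvili [HN].

### Previous work and what is new

The theorems above compare with those of Hamel and Rossi [HR] as follows.

| Statement in [HR] | Restriction there | Here, without the restriction |
|---|---|---|
| Theorem 1.4 (global mean speed) | rigidity only for $\gamma>2$ | Theorem 1 |
| Theorem 1.6 (admissible speeds) | none | Theorem 1 |
| Theorem 1.7 (speeds and profiles) | limits only if $\liminf_{t\to-\infty}X(t)/t>2$ | Theorem 1 |
| Theorem 1.9 (decay rate) | hypothesis (2) | Theorems 1 and 2 |
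| Theorem 1.11 (which $u_\mu$ are fronts) | none | Theorem 3 |
| Theorem 1.14 (asymptotics of $u_\mu$) | both profiles only if $c_->2$ | Theorem 3 |

In particular we obtain their Conjectures 1.8 and 1.10, and their conjecture on fronts with global mean speed $2$. I know of no earlier proof of these three statements.

The proof in [HR] uses the classification theorem of [HN] to write a solution satisfying (2) as some $u_\mu$. It compares the steepness of $u_\mu$ with that of traveling waves, using intersection numbers and the convergence theorems of Uchiyama [U]. It then identifies the limiting profiles by splitting $\mu$ and applying the classification again.

For measures supported away from the critical speed, Zlatoš [Z] and Alwan, Han, Lin, Tao and Zlatoš [AHLTZ] gave elementary criteria for a superposition to be a front, also in higher dimensions. Passing from superpositions to general solutions still relies on [HN]. Recently Guo, Wang and Zhou [GWZ] proved the Hamel–Nadirashvili conjecture that every entire solution is a limit of finite superpositions. Their spectral decomposition of entire solutions may offer another route to the critical cases.

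The proof here needs no representation of $u$. The quantity $a(t)=\sup_x(-u_x/u)$ is nonincreasing by the maximum principle. A Li–Yau type inequality shows that $a$ is continuous under locally uniform limits of translates of a front, and that it is constant only for traveling waves. Theorem 1 then follows by LaSalle's invariance argument. Its complete proof occupies Sections 2 and 3.

Besides the facts on $\varphi_c$ recalled above, that proof uses only interior parabolic estimates and the weak and strong maximum principles. The weak principle is applied on strips to functions bounded above, with bounded coefficients. The interior estimates show that $u,u_t,u_x,u_{xx}$ are bounded and uniformly Hölder continuous on $\mathbb R^2$, and that $u_t,u_x$ solve the linearized equation classically.

Theorem 2 also uses the hair-trigger effect [AW]: a solution of the Cauchy problem with a continuous, nonzero, $[0,1]$-valued initial datum tends to $1$ locally uniformly as $t\to\infty$.

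## 2. A differential inequality

For an entire solution $u$, set
$$w=-\ln u>0,\qquad p=w_x=-\frac{u_x}u,\qquad L=\partial_t-\partial_{xx}+2p\,\partial_x .$$
Let $G(w)=1-e^wf(e^{-w})$. Since $f$ is concave and $C^2$,
$$0\le G\le1,\qquad G'=f'(u)-\frac{f(u)}u\le0,\qquad G+|G'|\le Ce^{-w}.$$
Equation (1) becomes
$$w_t=p_x-p^2-1+G.\tag{3}$$
From (3) and its derivatives,
$$Lw=p^2-1+G,\qquad Lp=G'p,\qquad Lw_t=G'w_t,\qquad L(p^2)=2G'p^2-2p_x^2.\tag{4}$$

**Lemma 1.** *There are positive constants $C_0,K$, depending only on $f$, such that every entire solution satisfies $|p|\le1$, $|w_t|\le C_0$ and*
$$p_x\ \le\ w_t+p^2+1\ \le\ \frac K{w^2}.\tag{5}$$
*Moreover, $p_x$ is uniformly continuous on $\mathbb R^2$.*

The bound $|p|\le1$ is obtained by Hamilton's method [H]. It appears, with the same auxiliary function, in [GWZ, Theorem 2.1], together with a bound on $w_t$ and the inequality $w_t+p^2\le0$. The proof of (5) follows the method of Li and Yau [LY]; see [CLPW, L] for other versions for (1). What matters here is that the right side of (5) is integrable at $w=\infty$.

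*Proof.* Fix $s$, and for $t\ge s$ let $Q=(t-s)(p^2-1)-w$. By (4),
$$LQ=(t-s)L(p^2)-G\le0,\qquad\text{so}\qquad(\partial_t-\partial_{xx}-1+G)(uQ)=u\,LQ\le0 .$$
Taylor's formula and $u>0$ give $u_x^2\le2\|u_{xx}\|_\infty u$. Hence $up^2$ is bounded, and $uQ$ is bounded above on bounded time intervals. Since $uQ<0$ at time $s$, the maximum principle gives $Q\le0$. That is, $p^2\le1+w/(t-s)$. Letting $s\to-\infty$ gives $|p|\le1$.

Now $p$ is a bounded solution of $Lp=G'p$, a linear equation with bounded coefficients. By interior estimates, $p_x$ is bounded and uniformly continuous. By (3), $w_t$ is bounded.

Let $H=w_t+p^2+1$. By (3), $H=p_x+G\ge p_x$. Wherever $H>0$, (4) gives
$$LH=G'(H+p^2-1)-2(H-G)^2\le|G'|+2G^2-H^2\le C_1w^{-4}-H^2.$$
Since $p^2\le1$, we also have
$$L(w^{-2})=-2w^{-3}(p^2-1+G)-6w^{-4}p^2\ge-(2wG+6)w^{-4}\ge-C_1w^{-4}.$$
Here $C_1$ depends only on $f$. Take $K=C_1+1$ and $Z=H-Kw^{-2}$. Wherever $Z>0$ we have $H^2\ge Z^2+K^2w^{-4}$, and therefore
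$$LZ\le-Z^2+\big(C_1(1+K)-K^2\big)w^{-4}\le-Z^2 .$$
Since $Z$ is bounded above, comparison with $1/(t-s)$ gives $Z\le1/(t-s)$ for $t>s$. Letting $s\to-\infty$ proves (5). ∎

It follows that $p$ is almost nonincreasing in $x$ where $u$ is small. Put $\delta_R=\sqrt{8K/R}$ for $R>0$.

**Lemma 2.** *If $x<y$ and $w(t,\cdot)\ge R$ on $[x,y]$, then $p(t,y)\le p(t,x)+\delta_R$.*

*Proof.* By (5),
$$(p|p|)_x=2|p|p_x\le 2K\,|(1/w)_x|.$$
So $p|p|$ increases by at most $2K/R$ across any subinterval of $[x,y]$ on which $w$ is monotone. If $p$ has no zero in $[x,y]$, apply this to the whole interval. Otherwise apply it from $x$ to the first zero, and from the last zero to $y$. In both cases $p|p|$ increases by at most $4K/R$ from $x$ to $y$. Conclude using $\beta|\beta|-\alpha|\alpha|\ge(\beta-\alpha)^2/2$ for $\beta\ge\alpha$. ∎

## 3. Proof of Theorem 1

### Preliminaries

Let $u$ be a front. Changing $X$ by a bounded function, we arrange that $u(t,X(t))=1/2$. We say that a limit holds *ahead* if it holds as $x-X(t)\to+\infty$, uniformly in $t$. The word *behind* refers likewise to $x-X(t)\to-\infty$. We need three routine facts.

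**(F1)** *$|X(t)-X(s)|\le C(1+|t-s|)$.* Indeed, as in [HR], the bound on $u_t$ gives $u(s,X(t))\in[\frac14,\frac34]$ when $|t-s|$ is below a fixed constant. This bounds $|X(t)-X(s)|$ for such $t,s$, and we iterate.

**(F2)** *$u_x,u_{xx},u_t\to0$ ahead and behind. Hence $p,w_t\to0$ behind.* This follows from the uniform continuity of $u_x$ and $u_{xx}$, and from (1).

**(F3)** *For any sequence $(t_n)$, a subsequence of $u(t_n+t,X(t_n)+x)$ converges in $C^{1,2}_{\rm loc}$ to a front $v$ with $v(0,0)=1/2$. For each $t$, the convergence holds in $C^2(\mathbb R)$.* Local convergence follows from interior estimates. The limit inherits the uniform limits of $u$, with position $\limsup_n(X(t_n+t)-X(t_n))$, which is finite by (F1). These uniform limits and (F2) give convergence in $C^2(\mathbb R)$.

**Lemma 3.** *Let $u$ be a front and let $z=\alpha w_t+\beta p$, with $\alpha,\beta\in\mathbb R$.*

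1. *$z$ does not attain a positive maximum on $\mathbb R^2$.*
2. *If $\max(z,0)\to0$ ahead, then $z\le0$ everywhere.*

*Proof.* The function $z$ is bounded and solves $Lz=G'z$, with $G'\le0$. If it attains a maximum $m>0$ at $(t_0,x_0)$, the strong maximum principle gives $z(t_0,\cdot)\equiv m$. This contradicts (F2).

For part 2, suppose that $z(t_n,x_n)\to\sup z>0$. By the hypothesis and (F2), $x_n-X(t_n)$ is bounded. The limit front given by (F3) then violates part 1. ∎

### The Lyapunov function

For a front $u$, define
$$a_u(t)=\sup_{x\in\mathbb R}p(t,x).$$
Then $0<a_u(t)\le1$, because $w(t,+\infty)=\infty$ and $|p|\le1$.

**Lemma 4.**

1. *$a_u$ is nonincreasing.*
2. *Along a convergent subsequence in (F3), $a_u(t_n+t)\to a_v(t)$ for every $t$.*
3. *If $a_u\equiv\ell$ is constant, then $u$ is a traveling wave of speed $\ell+1/\ell$.*

*Proof.* 1. Positive constants are supersolutions of $Lp=G'p$.

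2\. Pointwise convergence gives $\liminf_n a_u(t_n+t)\ge a_v(t)$. For the converse, let $\varepsilon>0$. By (F2) behind and Lemma 2 ahead, there is $D$ such that
$$a_u(s)\le\varepsilon+\max_{|x-X(s)|\le D}\max(p(s,x),0)\qquad\text{for all }s .$$
Take $s=t_n+t$. By (F1) and locally uniform convergence, $\limsup_n a_u(t_n+t)\le\varepsilon+a_v(t)$.

3\. By Lemma 3(1), $p<\ell$ everywhere. Since $p(t,-\infty)=0$, this forces $\limsup_{y\to+\infty}p(t,y)=\ell$ for every $t$. Lemma 2 then gives
$$\ell-\delta_R\le p(t,x)\le\ell\qquad\text{whenever }w(t,\cdot)\ge R\text{ on }[x,\infty).$$
Thus $p\to\ell$ ahead. As $p_x$ is uniformly continuous, also $p_x\to0$ ahead. With $c=\ell+1/\ell$, equation (3) yields
$$w_t+cp\to-\ell^2-1+c\ell=0\quad\text{ahead}.$$
Lemma 3(2), applied to $\pm(w_t+cp)$, gives $u_t+cu_x\equiv0$. ∎

### Conclusion

*Speeds and profiles.* By Lemma 4(1), the limits $a_\pm=\lim_{t\to\pm\infty}a_u(t)$ exist, and $a_+\le a_-\le1$.

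Let $t_n\to\pm\infty$, and let $v$ be a limit front from (F3). By Lemma 4(2), $a_v\equiv a_\pm$. In particular $a_\pm>0$. By Lemma 4(3), $v$ is a traveling wave of speed
$$c_\pm:=a_\pm+\frac1{a_\pm}.\tag{6}$$
The function $\ell\mapsto\ell+1/\ell$ is strictly decreasing on $(0,1]$, so $2\le c_-\le c_+<\infty$. If $c_-=c_+$, then $a_u$ is constant and $u$ itself is a traveling wave.

Let $\Phi_\pm$ be the translate of $\varphi_{c_\pm}$ with $\Phi_\pm(0)=1/2$. Since $v(0,0)=1/2$, the limit $v$ does not depend on the sequence. So for every $s$,
$$u(t+s,X(t)+\cdot)\to\Phi_\pm(\cdot-c_\pm s)\quad\text{in }C^2(\mathbb R)\text{ as }t\to\pm\infty .$$
The case $s=0$ is the convergence of profiles. The case $s=1$, with $u(t+1,X(t+1))=1/2$, gives $X(t+1)-X(t)\to c_\pm$. Together with (F1), this gives $X(t)/t\to c_\pm$.

*Monotonicity.* Since $w(t,+\infty)=\infty$, there are arbitrarily large $y$ with $p(t,y)>0$. Hence $\max(-p,0)\to0$ ahead, by Lemma 2. Lemma 3(2) gives $p\ge0$, and the strong maximum principle gives $p>0$.

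*Existence.* We use the standard two-wave construction [HN]. Given $2\le c_-\le c_+$, let $U=\varphi_{c_-}(x-c_-t)$ and $V=\varphi_{c_+}(x-c_+t)$. Then $\max(U,V)$ is a subsolution, and $\min(1,U+V)$ is a supersolution because $f$ is subadditive. The solutions equal to $\max(U,V)$ at time $-n$ therefore converge, along a subsequence, to an entire solution with
$$\max(U,V)\le u\le U+V.$$
This is a front with $X(t)=\max(c_-t,c_+t)$. ∎

## 4. Proof of Theorem 2

Let $u$ be any entire solution and put $R_0=\sqrt{2K}$. By (5), $w_t\le-1+K/w^2$, which is at most $-1/2$ where $w\ge R_0$. So if $w(t,x)\ge R_0$ and $\tau\ge0$, then
$$w(t-\tau,x)\ge w(t,x)+\tau/2.\tag{7}$$
Insert (7) back into the inequality for $w_t$. Since $\int_0^\infty K(R_0+\tau/2)^{-2}d\tau=R_0$, we get
$$w(t-\tau,x)\ge w(t,x)+\tau-R_0.\tag{8}$$

**Step 1: the limit exists.** Let $\lambda=\limsup_{x\to\infty}w(0,x)/x\in[0,1]$. If $\lambda=0$, this is a limit because $w>0$. Suppose $\lambda>0$.

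Let $R\ge R_0$, and let $x_1<x_2$ satisfy $w(0,x_i)\ge R$. The function $e^{-t}u$ is a subsolution of the heat equation on $(-\infty,0]\times[x_1,x_2]$. By (8), it is at most $e^{R_0-R}$ on the two sides. It is therefore bounded, because $|p|\le1$. Solutions of the heat equation on $[x_1,x_2]$ with zero boundary values decay exponentially. Comparison from an initial time tending to $-\infty$ thus gives
$$u(0,\cdot)\le e^{R_0-R}\quad\text{on }[x_1,x_2].$$

Since $\lambda>0$, we may take $R$ and then $x_2$ arbitrarily large. Hence $w(0,x)\to\infty$ as $x\to\infty$. Lemma 2 now gives $\limsup_{x\to\infty}p(0,x)\le\liminf_{x\to\infty}p(0,x)$. So $p(0,x)$ converges, and $w(0,x)/x$ has the same limit.

In both cases, since $w_t$ is bounded,
$$w(t,x)/x\to\lambda\quad\text{as }x\to\infty,\text{ for every }t.\tag{9}$$

**Step 2: if $\lambda>0$, then $u$ is a front.** Fix $R\ge R_0$ with $\delta_R\le\lambda/2$. By (9) and Lemma 2, $p(t,x)\ge\lambda/2$ whenever $w(t,\cdot)\ge R$ on $[x,\infty)$. Since $w>0$, this cannot hold for all $x\in\mathbb R$. So we may define $Y(t)=\max\{x:w(t,x)=R\}$, and
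$$w(t,Y(t)+y)\ge R+\lambda y/2\qquad(y\ge0).\tag{10}$$
This is the required uniform limit on the right.

By (10) and $|w_t|\le C_0$, the function $Y$ is Lipschitz with constant $2C_0/\lambda$. By (7), $w(t-\tau,\cdot)\ge R+\tau/2$ on $[Y(t),\infty)$. Since $|p|\le1$, this gives $Y(t-\tau)\le Y(t)-\tau/2$. Hence, for every $t$ and every $y>0$, there is $\tau\ge\lambda y/(2C_0)$ with $Y(t-\tau)=Y(t)-y$.

Again since $|p|\le1$, we have $u(t-\tau,Y(t-\tau)+x)\ge e^{-R-|x|}$. Let $W$ solve (1) for positive times with $W(0,x)=e^{-R-|x|}$. By comparison,
$$u(t,Y(t)-y)\ge W(\tau,0).$$
By the hair-trigger effect, the right side tends to $1$ as $y\to\infty$, uniformly in $t$.

**Step 3: if $u$ is a front, then $\lambda=a_+>0$.** By (9), $\lambda\le a_u(t)$ for every $t$, so $\lambda\le a_+$.

For the converse, (5) gives
$$w_t+2\lambda w_x\le-1-p^2+2\lambda p+K/w^2\le\lambda^2-1+K/w^2 .$$
Fix $c>c_+$ and integrate along the segment $x(t)=cT-2\lambda(T-t)$, $0\le t\le T$. Since $c_+\ge2\ge2\lambda$, we have $x(t)-c_+t\ge(c-c_+)T$. Since $X(t)/t\to c_+$, it follows that $w\to\infty$ uniformly on the segment as $T\to\infty$. Therefore
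$$0<w(T,cT)\le w\big(0,(c-2\lambda)T\big)+(\lambda^2-1)T+o(T)=(\lambda c-\lambda^2-1)T+o(T).$$
Letting $T\to\infty$ and then $c\downarrow c_+$ gives $\lambda c_+\ge\lambda^2+1$. So $\lambda>0$ and $\lambda+1/\lambda\le c_+$, which by (6) means $\lambda\ge a_+$. Thus $\lambda=a_+$ and $c_+=\lambda+1/\lambda$.

Finally, let $t\to-\infty$. If $0\le c<c_-$, then $-c|t|-X(t)\to+\infty$, so $\max_{|x|\le c|t|}u\to0$. If $c>c_-$, then eventually $|X(t)|\le c|t|$, so this maximum is at least $1/2$. This proves the formula for $c_-$. ∎

## 5. Superpositions of traveling waves

For $c\ge2$, let $\lambda_c\in(0,1]$ solve $\lambda_c+1/\lambda_c=c$. Use the standard normalization: as $y\to\infty$, $\varphi_c(y)\sim e^{-\lambda_cy}$ for $c>2$, and $\varphi_2(y)\sim ye^{-y}$. For $c\ge2$, set
$$U_{\pm c}(t,x)=\varphi_c(\pm x-ct),\qquad E_{\pm c}(t,x)=e^{-\lambda_c(\pm x-ct)}.$$
Let $E_\infty=e^t$, and let $U_\infty$ be the solution of $\theta'=f(\theta)$ with $\theta(t)\sim e^t$ as $t\to-\infty$.

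Let $\mu$ be a finite nonzero nonnegative Borel measure on $\Sigma=\{|c|\ge2\}\cup\{\infty\}$. Put $M=\mu(\Sigma\setminus\{\pm2\})$, and let $\nu$ be the restriction of $\mu/M$ to $\Sigma\setminus\{\pm2\}$. Put
$$\tau=\ln M,\qquad\sigma=\ln\mu(\{2\}),\qquad\sigma'=\ln\mu(\{-2\}),$$
$$A(t,x)=U_2(t+\sigma,x),\qquad B(t,x)=U_{-2}(t+\sigma',x).$$
Terms corresponding to zero mass are taken to be $0$. The entire solution $u_\mu$ constructed in [HN, Theorem 1.2 and formula (30)] satisfies
$$\max\Big\{A,\,B,\int U_c(t+\tau,x)\,d\nu(c)\Big\}\le u_\mu\le A+B+\int E_c(t+\tau,x)\,d\nu(c).\tag{11}$$

We use nothing about $u_\mu$ except (11). The values of the shifts $\tau,\sigma,\sigma'$ play no role, so the normalization $f'(0)=1$ loses no generality here either.

**Theorem 3.** *The solution $u_\mu$ is a front if and only if $\operatorname{supp}\mu$ is a compact subset of $[2,\infty)$. In that case all conclusions of Theorem 1 hold for $u_\mu$, and:*

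1. *$c_-=\min\operatorname{supp}\mu$ and $c_+=\max\operatorname{supp}\mu$.*
2. *As $t\to\pm\infty$, $X(t)-c_\pm t$ stays bounded if $\mu(\{c_\pm\})>0$, and tends to $-\infty$ if $\mu(\{c_\pm\})=0$.*
3. *If $\mu(\{2\})>0$, then $u_\mu(t,2t+2\sigma+\cdot)\to\varphi_2$ in $C^2(\mathbb R)$ as $t\to-\infty$.*

*Proof.* Given Theorems 1 and 2, it only remains to evaluate (11) along straight lines, as in [HR].

If $\mu$ charges $(-\infty,-2]\cup\{\infty\}$, the lower bound gives $\liminf_{x\to\infty}u_\mu(0,x)>0$, so $u_\mu$ is not a front. Assume from now on that $\mu$ is carried by $[2,\infty)$. Let $b_-\le b_+\le\infty$ be the infimum and supremum of its support.

If $b_+<\infty$, the upper bound gives $u_\mu(0,x)\le C(1+x)e^{-\lambda_{b_+}x}$ for $x\ge0$. So $u_\mu$ is a front, by Theorem 2.

Conversely, suppose that $u_\mu$ is a front, with $u_\mu(t,X(t))=1/2$. If $\gamma<b_+$, then $\mu$ charges $(\gamma,\infty)$. Every wave of speed greater than $\gamma$ tends to $1$ along $x=\gamma t$ as $t\to+\infty$. The lower bound therefore gives $\liminf_{t\to+\infty}u_\mu(t,\gamma t)>0$, so $\gamma\le c_+$. Hence $b_+\le c_+<\infty$, which proves the equivalence. The same argument with $\gamma>b_-$ and $t\to-\infty$ gives $c_-\le b_-$.

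Now let $b=b_\pm$, fix $y$, and let $t\to\pm\infty$ with the same sign. For $c\in\operatorname{supp}\mu$,
$$E_c(t+\tau,bt+y)=e^{-\lambda_c(y-c\tau)}\,e^{\lambda_c(c-b)t}.$$
The last factor is at most $1$, and it tends to $0$ unless $c=b$. Likewise $A(t,bt+y)\to0$ unless $b=2$. By dominated convergence, the upper bound in (11) at $(t,bt+y)$ tends to
$$g(y)=\begin{cases}0&\text{if }\mu(\{b\})=0,\\ \nu(\{b\})\,e^{-\lambda_b(y-b\tau)}&\text{if }\mu(\{b\})>0,\ b>2,\\ \varphi_2(y-2\sigma)&\text{if }\mu(\{b\})>0,\ b=2.\end{cases}$$

Whenever $g(y)<1/2$, monotonicity in $x$ gives $X(t)<bt+y$ eventually. So $X(t)-bt$ is eventually bounded above, and it tends to $-\infty$ if $\mu(\{b\})=0$. In particular $c_+\le b_+$ and $c_-\ge b_-$, which proves part 1.

If $\mu(\{b\})>0$, the lower bound gives $\inf_tu_\mu(t,bt)>0$, so $X(t)-bt$ is bounded below. This proves part 2.

If $\mu(\{2\})>0$, the formula for $g$ and the bound $u_\mu\ge A$ give the convergence in part 3 pointwise. It holds in $C^2(\mathbb R)$ by part 2 and (F3). ∎
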